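# Tests and Resets in Two-Counter Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reachability in two-dimensional vector addition systems with states whose counters may also be tested for zero or reset. The problem is undecidable when both counters are tested, and decidable when one is tested and the other is reset. For one tested counter and no resets, Leroux and Sutre proved it PSPACE-complete. They conjectured that it is NL-complete when numbers are written in unary, and they left open the complexity for two resets, and for a test and a reset.

We prove the conjecture, and we show that both remaining problems are PSPACE-complete in binary and coNP-complete in unary. This determines the complexity of reachability for every combination of zero tests, resets and transfers on two counters. The main tool is a lemma that finds, in every long flat run, a few cycle repetitions that cancel each other and can be deleted.

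## 1 Introduction

Counter machines are among the simplest infinite-state models, and many verification questions reduce to reachability between their configurations. Two counters with zero tests already make this problem undecidable [14]. Without tests, the model is that of two-dimensional vector addition systems with states (2-VASS) [11], where reachability is PSPACE-complete in binary [3] and NL-complete in unary [7]. Between these extremes lie machines that test only one counter, or that empty a counter by resetting it or by transferring its content to the other.

The decidability of these intermediate models is understood. Machines that reset both counters (RRVASS) have decidable reachability [6]. Finkel and Sutre [9] studied the possible combinations of operations. The case they left open, a test on one counter and a reset on the other (TRVASS), was shown decidable in [8].

Less is known about complexity. Leroux and Sutre [13] proved that machines testing one counter (TVASS) have PSPACE-complete reachability in binary. They conjectured NL-completeness in unary [13, Section 7], and listed the complexity of RRVASS and TRVASS as open [13, Section 1].

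We answer all three questions. The entries in bold are new, and Theorem 13 extends the table to every set of tests, resets and transfers.

| Model | Unary | Binary |
|---|---|---|
| 2-VASS | NL-complete [7] | PSPACE-complete [3] |
| TVASS | **NL-complete** | PSPACE-complete [13] |
| RRVASS | **coNP-complete** | **PSPACE-complete** |
| TRVASS | **coNP-complete** | **PSPACE-complete** |

The existing methods stop short of these bounds. In [13], a run is flattened into a sequence of repeated cycles, and the numbers of repetitions are bounded by general integer programming. This costs an exponential in the number of cycles. The polynomial bound of [7] is obtained by deleting cycles, but it concerns machines in which raising a counter never blocks a run. Finally, the runs of a TRVASS cannot in general be flattened [13].

We start instead from an idea of Almagor, Assa and Boker [2], developed for model checking synchronized CTL over one-counter automata. They treat the length of a path as a second counter, flatten the path using [13], and split it at places where the counter is low. They then combine two heavily repeated cycles of different slopes, so that the effects on the counter cancel and only the length changes. The zero tests do not notice such a change. Their second counter only grows, whereas ours may return to zero many times. We therefore cancel in stages: first to protect the second counter, then to preserve the tested one, and finally between a rising and a falling part of the run.

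Section 4 uses this argument to prove the conjecture. The bound on run length is linear in the source and target values, so it can be iterated, and Section 5 derives the PSPACE upper bound in this way. Linear dependence on the endpoints also plays a central role in the recent proofs that reachability in three-dimensional VASS, without tests or resets, is PSPACE-complete [4, 16].

Section 6 treats unary TRVASS, whose shortest runs can be exponentially long. There, cancelling pairs of cycles shows that the relevant configurations near the axes are described by thresholds and small periods. The thresholds certify *non*-reachability, which explains the class coNP.

The combinatorial core, Lemma 7, is a statement about sequences of planar vectors. It also gives a short proof of the theorem of [7].

## 2 Preliminaries

We write $[a..b]$ for an interval of integers, with round brackets for excluded ends, and $\|\cdot\|$ for the maximum norm. For a nonnegative vector $m$, the sum of its entries is $|m|$, and its *support* is the set of indices of its nonzero entries.

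**Two-Counter Machines.** A *machine* has a finite set $Q$ of states, two counters $x,y$ over $\mathbb N$, and finitely many transitions between states. A transition carries an *update* or an *operation*. An update is a vector in $\mathbb Z^2$, which is added to the counters provided that both stay nonnegative. The operations *on $x$* are the following, and those on $y$ are symmetric.

- $\mathsf{test}_x$ is enabled only if $x=0$, and changes nothing.
- $\mathsf{reset}_x$ maps $(x,y)$ to $(0,y)$.
- The transfer $\mathsf{move}_x$ maps $(x,y)$ to $(0,x+y)$.

TVASS, RRVASS and TRVASS are the machines with operations in $\{\mathsf{test}_x\}$, $\{\mathsf{reset}_x,\mathsf{reset}_y\}$ and $\{\mathsf{test}_x,\mathsf{reset}_y\}$, respectively.

A *configuration* is written $q(x,y)$, and its norm is $\max(x,y)$. A *path* is a sequence of consecutive transitions, and a *cycle* is a path that ends in its first state. A path is *valid* from a configuration if it can be executed from it, and the execution is a *run*. The *effect* of a path of updates and tests is the sum of its updates.

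The *reachability problem* asks, given a machine and configurations $s,t$, whether there is a run from $s$ to $t$, written $s\to^*t$. The words *unary* and *binary* refer to the encoding of all numbers in the input. We let $N$ be $2+|Q|$ plus the largest norm of an update. Polynomials $\mathrm{poly}(N)$ do not depend on the machine.

**Observation 1.** A transition $\mathsf{reset}_x$ can be replaced by a fresh state with a loop $(-1,0)$, left by $\mathsf{test}_x$. The same holds for $\mathsf{move}_x$ with the loop $(-1,1)$, and symmetrically for $y$. This increases $N$ polynomially.

**Integer Programming.** We use two facts about integer systems $Az\ge b$ in $\nu$ variables. If there is an integer solution, then there is one of norm at most $\nu+1$ times the largest absolute value of a subdeterminant of $(A\mid b)$ [10]. For fixed $\nu$, the existence of an integer solution is decidable in polynomial time, with numbers in binary [12].

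## 3 Flatness and Thresholds

We collect two tools: a criterion for changing the exponents of a flat run, and a bound on backward computations. Their proofs are in the appendix.

### 3.1 Linear Path Schemes

A *linear path scheme* is an expression $\pi=\alpha_0\beta_1^*\alpha_1\cdots\beta_k^*\alpha_k$ in which $\alpha_0\beta_1\alpha_1\cdots\beta_k\alpha_k$ is a path and each $\beta_i$ is a cycle. The length of this path is the *flat length* of $\pi$. We put $\pi(e)=\alpha_0\beta_1^{e_1}\alpha_1\cdots\beta_k^{e_k}\alpha_k$.

**Theorem 2** ([13, Corollary 16], restated). *If $s\to^*t$ in a TVASS, then some path $\pi(e)$ leads from $s$ to $t$, where $\pi$ has flat length $\mathrm{poly}(N)$.*

By symmetry, the tested counter may be either $x$ or $y$. We drop empty and unused cycles, so all exponents are at least $1$. Fix $W=\mathrm{poly}(N)$, with $W\ge2$, that bounds $N$ times the flat length. Then $k\le W$, and the norms of all updates written in $\pi$ sum to at most $W$.

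Let $v_i$ be the effect of $\beta_i$. Let $z_0$ be the counter vector of $s$, and let $z_j$ be $z_0$ plus the effect of $\alpha_0\beta_1^{e_1}\cdots\alpha_{j-1}\beta_j^{e_j}$. For $j\in[0..k]$, *joint $j$* consists of the last copy of $\beta_j$, the path $\alpha_j$, and the first copy of $\beta_{j+1}$, where $\beta_0$ and $\beta_{k+1}$ are empty. The counter vectors along joint $j$ differ from $z_j$ by offsets of norm at most $W$ that do not depend on $e$.

Given $R\ge0$, a counter is *low at $j$* if its value in $z_j$ is at most $W+R$.

**Proposition 3.** *Let $\pi(e)$ be valid from $s$. Let $e'$ be positive exponents, let $s'$ be a configuration with the same state as $s$, and let $z'_j$ be the corresponding vectors. Then $\pi(e')$ is valid from $s'$, provided that for every $j$:*

1. *$\|z'_j-z_j\|\le R$;*
2. *if the tested counter is low at $j$, it has the same value in $z'_j$ as in $z_j$;*
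3. *if the other counter is low at $j$, it is at least as large in $z'_j$ as in $z_j$.*

### 3.2 Thresholds

Let $U$ be a finite set, let $u_0\in U$, and let $\Rightarrow$ be a binary relation on $U\times\mathbb N$. As in backward coverability analysis [1], we define *thresholds* $\theta_i:U\to\mathbb N\cup\{\infty\}$. Put $\theta_0(u_0)=0$ and $\theta_0(u)=\infty$ for $u\ne u_0$, and let

$$\theta_{i+1}(u)=\min\bigl(\{\theta_i(u)\}\cup\{n : (u,n)\Rightarrow(u',n')\text{ for some }u'\text{ and }n'\ge\theta_i(u')\}\bigr).$$

If $i$ steps of $\Rightarrow$ lead from $(u,n)$ to $(u_0,0)$, then $\theta_i(u)\le n$.

For $C\ge1$, call $\Rightarrow$ *$C$-linear* if the following holds for all $u,u'$ and $d\in\mathbb N$: whenever there are $n$ and $n'\ge d$ with $(u,n)\Rightarrow(u',n')$, there are such $n,n'$ with $n\le C(d+1)$.

**Lemma 4.** *If $\Rightarrow$ is $C$-linear, then every finite $\theta_i(u)$ is less than $(2C)^{|U|}$.*

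## 4 Short Runs via Cycle Cancellation

In this section, the machine may test both counters and has no other operations. A run is *two-phase* if no $\mathsf{test}_y$ comes after a $\mathsf{test}_x$. Every run of a TVASS is two-phase. The extra generality is needed in Section 5.

**Theorem 5.** *If there is a two-phase run from $s$ to $t$, then there is one of length at most $\mathrm{poly}(N)\cdot(\|s\|+\|t\|+1)$.*

The conjecture of Leroux and Sutre is a direct consequence.

**Theorem 6.** *Reachability in unary TVASS is NL-complete.*

*Proof.* Along the run given by Theorem 5, the counters are at most $\mathrm{poly}(N)(\|s\|+\|t\|+1)$. Guessing it one configuration at a time decides the existence of a two-phase run in NL for unary inputs, and in PSPACE for binary inputs. Hardness comes from reachability in directed graphs. ∎

We prove Theorem 5 by first stating the deletion of cycles as a problem about vectors.

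**Trims.** Let $v_1,\dots,v_k\in\mathbb Z^2$ have norm at most $w$, where $w\ge1$. For $m\in\mathbb R_{\ge0}^k$, write

$$S_j(m)=(X_j(m),Y_j(m))=\sum_{i\le j}m_iv_i .$$

Let $I,J\subseteq[0..k]$ both contain $0$ and $k$. They will be the joints at which $x$ and $y$, respectively, are low. A *trim* is a nonzero $m\in\mathbb N^k$ such that

$$S_k(m)=0,\qquad X_j(m)=0\ \text{ for } j\in I,\qquad Y_j(m)\le0\ \text{ for } j\in J.$$

Thus, subtracting a trim from the exponents preserves the target, preserves $x$ on $I$, and does not lower $y$ on $J$.

**Lemma 7.** *Let $M\ge1$ and $n\in\mathbb R_{\ge0}^k$ satisfy*

$$Y_j(n)\ge-M\ \text{ for all } j,\qquad |X_j(n)|\le M\ \text{ for } j\in I,\qquad Y_j(n)\le M\ \text{ for } j\in J.$$

*If $|n|>1600k^2w^{10}M$, then there is a trim $m$ with $|m|\le128w^7$ whose support is contained in that of $n$.*

**Intuition for the proof.** Suppose that a run doubles $y$ by iterating $(1,-1)$ and then $(-1,2)$. Deleting one copy of each preserves the final $x$, raises $y$ where it is near zero, and leaves $y$ one unit short at the end. Suppose that the run later halves $y$ by iterating $(1,-1)$ and then $(-2,1)$. Deleting two copies of the former and one of the latter repays the missing unit before $y$ is near zero again. We show that every high peak lies between two such parts.

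**Segments and atoms.** Fix $n$ as in Lemma 7. A *segment* is an interval $(p..q]$ where $p<q$ are consecutive elements of $I$. Consider a nonzero $h\in\mathbb N^k$ whose support lies both in $(p..q]$ and in the support of $n$, such that $|h|\le8w^3$ and $X_q(h)=0$. Its *gain* is $Y_q(h)$, which has absolute value at most $8w^4$. We call $h$

- a *forward atom* if $Y_j(h)\le0$ for all $j\in J\cap(p..q)$;
- a *backward atom* if $Y_j(h)\le Y_q(h)$ for all $j\in J\cap(p..q)$.

**Proposition 8.** *The restriction $\bar n$ of $n$ to a segment can be written as $\rho+\sum_\ell\mu_\ell h_\ell$, where $\rho\ge0$, $|\rho|\le10w^2M$, the $\mu_\ell$ are positive reals, and the $h_\ell$ are forward atoms. The same holds with backward atoms.*

*Proof.* Let the segment be $(p..q]$, let $J'=J\cap(p..q)$, and write $v_i=(a_i,b_i)$. Denote the unit vectors by $\mathbf 1_i$. We use only that $|X_q(\bar n)|\le2M$ and that $Y_j(\bar n)\le2M$ for $j\in J'$.

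Go through the indices with $b_i>0$ from left to right, moving weight from $\bar n$ to a vector $\rho_1$, until $Y_q(\rho_1)=2M$ or no such weight remains. Then $|\rho_1|\le2M$, and $u=\bar n-\rho_1$ satisfies

$$Y_j(u)\le0\quad\text{for all } j\in J'. \tag{1}$$

*Cancelling in $y$.* Suppose that the support of $u$ contains an index $i$ with $b_i>0$ and $i\le j$ for some $j\in J'$. Take the least such $i$, and then the least such $j$. By (1), the support contains some $i'\le j$ with $b_{i'}<0$. Put $g=|b_{i'}|\mathbf 1_i+b_i\mathbf 1_{i'}$. For $j'\in J'$, we have $Y_{j'}(g)=0$ if $j'\ge j$. Otherwise $j'<i$, and so $Y_{j'}(g)\le0$.

Subtract from $u$ the largest multiple of $g$ that leaves it nonnegative. The support shrinks. Moreover, (1) persists: the sums with $j'\ge j$ are unchanged, and the others have no positive term. Repeat this while possible. At the end, each $i$ in the support of $u$ satisfies $Y_j(\mathbf 1_i)\le0$ on $J'$. Hence

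$$\bar n-\rho_1=\sum_\ell\lambda_\ell g_\ell,$$

where $\lambda_\ell>0$, each $g_\ell\in\mathbb N^k$ is nonzero, $|g_\ell|\le2w$, and $Y_j(g_\ell)\le0$ on $J'$.

*Cancelling in $x$.* The integers $\xi_\ell=X_q(g_\ell)$ satisfy $|\xi_\ell|\le2w^2$ and $|\sum_\ell\lambda_\ell\xi_\ell|\le2M+2wM\le4wM$. If $\xi_\ell=0$, then $g_\ell$ is a forward atom. If $\xi_\ell>0>\xi_{\ell'}$, then $|\xi_{\ell'}|g_\ell+\xi_\ell g_{\ell'}$ is a forward atom.

Extract such atoms from the sum, each time exhausting some coefficient, until the remaining $\xi_\ell$ are all positive or all negative. This preserves $\sum_\ell\lambda_\ell\xi_\ell$, so the remaining coefficients total at most $4wM$. The remaining terms thus form a vector $\rho_2$ with $|\rho_2|\le8w^2M$. Take $\rho=\rho_1+\rho_2$.

For backward atoms, apply the same argument to the sequence $-v_q,\dots,-v_{p+1}$. Its prefix sums in the second coordinate are $Y_j(n)-Y_q(n)$, and these are at most $2M$ for $j\in J'$. ∎

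*Proof of Lemma 7.* Suppose that there is no trim of the required size and support. We bound $|n|$.

Let $D=10w^3M$, and for a segment $(p..q]$ let $d=Y_q(n)-Y_p(n)$. In either decomposition of Proposition 8,

$$\Bigl|d-\sum_\ell\mu_\ell\,\mathrm{gain}(h_\ell)\Bigr|\le D. \tag{2}$$

For atoms $h,h'$ with gains $\gamma>0>\gamma'$, their *combination* is $m=|\gamma'|h+\gamma h'$. It satisfies $|m|\le128w^7$, $S_k(m)=0$, and $X_j(m)=0$ for all $j\in I$.

*Step 1: the weight of a segment.* A forward atom of gain $0$ would be a trim. So would the combination of two forward atoms of the same segment. Hence the gains in the forward decomposition are nonzero integers of one sign, and (2) gives $\sum_\ell\mu_\ell\le|d|+D$. Therefore

$$|\bar n|\le8w^3|d|+90w^6M. \tag{3}$$

*Step 2: the height of a peak.* Call a segment *rising* if $d>D$, *falling* if $d<-D$, and *level* otherwise. By (2), a rising segment has a forward atom of positive gain, and a falling segment has a backward atom of negative gain. By (3), in a level segment the values $Y_j(n)$, for $j\in[p..q]$, differ by at most $170w^7M$.

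Let $H=171w^7M$. We claim that $Y_j(n)\le H+kD$ for all $j\in I$. Suppose that some $p^*\in I$ violates this. Let $p^-$ and $p^+$ be the nearest elements of $I$ to its left and right at which $Y_j(n)\le H$. They exist because $Y_0(n)=0$ and $Y_k(n)\le M$.

There is a rising segment between $p^-$ and $p^*$, and a falling one between $p^*$ and $p^+$. So between $p^-$ and $p^+$ some rising segment $(p_1..q_1]$ is followed by a falling segment $(p_2..q_2]$, with only level segments in between. Every $j\in I\cap[q_1..p_2]$ has $Y_j(n)>H$. Hence every $j\in[q_1..p_2]$ has $Y_j(n)>M$, and this interval is disjoint from $J$.

Take a forward atom $h$ of gain $\gamma>0$ in the first segment and a backward atom $h'$ of gain $\gamma'<0$ in the second. Let $m$ be their combination, and let $j\in J$.

- If $j\le p_1$ or $j\ge q_2$, then $Y_j(m)=0$.
- If $p_1<j<q_1$, then $Y_j(m)=|\gamma'|Y_j(h)\le0$.
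- If $p_2<j<q_2$, then $Y_j(m)=|\gamma'|\gamma+\gamma Y_j(h')\le|\gamma'|\gamma+\gamma\gamma'=0$.

So $m$ is a trim, a contradiction. This proves the claim.

*Step 3: the total weight.* By the claim, every segment has $|d|\le H+kD+M\le182kw^7M$. Summing (3) over at most $k$ segments gives $|n|\le1546k^2w^{10}M$. ∎

### 4.1 Proof of Theorem 5

We use the following constants, and "low" refers to this value of $R$.

- $T_1=128W^7$ and $T_2=128T_1^7$ bound the sizes of two successive trims.
- $T=T_1T_2$ is the number of repetitions above which a cycle is *heavy*.
- $R=WT$ bounds the change in any counter value.
- $M=\|s\|+\|t\|+2(W+R)$.

The *heavy part* of $e$ is the vector $n$ with $n_i=e_i$ if $e_i>T$, and $n_i=0$ otherwise. It satisfies

$$\|z_j-z_0-S_j(n)\|\le W+R\quad\text{for all } j. \tag{4}$$

**Case 1: Only one counter is tested.** By symmetry, let it be $x$. Take $\pi$ from Theorem 2, and positive exponents $e$ with $|e|$ minimal such that $\pi(e)$ leads from $s$ to $t$. Let $n$ be the heavy part of $e$. Let $I$ and $J$ consist of $0$, $k$, and the joints at which $x$ and $y$, respectively, are low. By (4) and $\|z_k\|\le\|t\|+W$, the three conditions of Lemma 7 hold.

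Suppose that the lemma, with $w=W$, yields a trim $m$. Then $e-m$ is positive, and replacing $e$ by $e-m$ changes $z_j$ by $-S_j(m)$, which has norm at most $R$. By Proposition 3, $\pi(e-m)$ leads from $s$ to $t$, contradicting minimality. Hence $|n|\le1600W^{12}M$. The run has length at most $W(T+|n|)$, as required.

**Case 2: Both counters are tested.** Cutting after the last $\mathsf{test}_y$ gives a configuration $c=r(x^*,0)$ such that $s\to^*c$ without $\mathsf{test}_x$, and $c\to^*t$ without $\mathsf{test}_y$. Among all configurations with these properties, choose $c$ with $x^*$ minimal. By Case 1, it suffices to show that $x^*\le6400W^2T_1^{11}M$. Suppose otherwise.

Let $\pi(e)$ and $\pi'(e')$ be flat paths for the two halves, with minimal exponents as in Case 1, and with heavy parts $n$ and $n'$.

To the cycle effects of $\pi$, append a vector $(-1,0)$ with weight $x^*$. Let $I$ and $J$ consist of the two ends of the extended sequence and of the joints at which $y$ and $x$, respectively, are low. By (4), Lemma 7 applies with the counters exchanged and $w=W$. It yields a trim $(m,g)$, where $g$ is the entry of the appended vector. Thus $S_k(m)=(g,0)$ and $|m|+g\le T_1$. By Proposition 3,

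$$\pi(e-um)\text{ leads from }s\text{ to }r(x^*-ug,0)\quad\text{for every }u\in[0..T_2]. \tag{5}$$

Minimality of $|e|$ gives $g\ge1$.

To the cycle effects of $\pi'$, prepend the vector $(g,0)$ with weight $x^*/g$. By (4), the partial sums of the extended sequence, from this vector on, are within $W+R$ of the vectors $z_j$ of the second half. Take $I$ and $J$ to be the two ends and the joints at which $x$ and $y$, respectively, are low. Lemma 7 applies with $w=T_1$, and yields a trim $(u,m')$ with $u+|m'|\le T_2$.

Starting from $r(x^*-ug,0)$ and using the exponents $e'-m'$ changes each $z_j$ by minus the corresponding partial sum of this trim. That sum has norm at most $T_1T_2\le R$. By Proposition 3, $\pi'(e'-m')$ leads from $r(x^*-ug,0)$ to $t$. If $u=0$, this contradicts the minimality of $|e'|$. If $u\ge1$, then together with (5) it contradicts the minimality of $x^*$. ∎

## 5 Reachability with a Test and a Reset

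A reset forgets $y$, so before the last reset a larger $y$ never hurts. We use Theorem 5 to dispose of the end of the run, where exact values matter.

A machine is *lossy* if its only operations are $\mathsf{test}_x$ and $\mathsf{test}_y$, and every state has a loop $(0,-1)$. A path is *free* if it contains no $\mathsf{test}_x$.

**Lemma 9.** *Given a TRVASS and configurations $s,t$, one can compute a lossy machine of polynomial size, with states $q_0$ and $f$, such that $s\to^*t$ if and only if $q_0(0,0)\to^*f(0,0)$. This takes polynomial time in unary, and polynomial space in binary.*

*Proof.* In a TRVASS, a valid path stays valid when the initial value of $y$ is raised. If the path contains a reset, it also ends in the same configuration.

Call a run *ordered* if no reset follows a test, and *closing* if it is ordered and contains a reset. Under Observation 1, ordered runs correspond to two-phase runs. One extra bit in the state records whether a reset has occurred. Hence, as in Theorem 6, the existence of an ordered or closing run is decidable within the stated resources.

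For a state $r$, let $y_r$ be the least $y$ such that a closing run leads from $r(0,y)$ to $t$, if there is one. Consider a fresh initial state with a loop $(0,1)$ and a transition to $r$. Applying Theorem 5 from this state, with both counters zero, gives $y_r\le\mathrm{poly}(N)(\|t\|+1)$. We can therefore compute $y_r$ by trying all candidates. Moreover, $r(0,y)\to^*t$ for all $y\ge y_r$.

A run that is not ordered has a test before its last reset, and the suffix after the last such test is closing. So $s\to^*t$ if and only if there is an ordered run from $s$ to $t$, or $s\to^*r(0,y)$ for some $r$ and $y\ge y_r$. In the first case, output a trivial positive instance.

Otherwise, add a fresh state $f$. For each $r$ with $y_r$ defined, add a path from $r$ to $f$ consisting of $\mathsf{test}_x$ and the update $(0,-y_r)$. Give $f$ a loop $(-1,0)$, and add a fresh state $q_0$ with an update leading from $q_0(0,0)$ to $s$. Now $s\to^*t$ if and only if the state $f$ is reachable from $q_0(0,0)$.

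Finally, add all loops $(0,-1)$ and replace $\mathsf{reset}_y$ by $\mathsf{test}_y$. The loops and tests can simulate the resets. Conversely, a run of the new machine gives a run of the old one, by omitting these loops and reading $\mathsf{test}_y$ as a reset. So reachability of $f$ is unchanged, and in $f$ both counters can be emptied. ∎

**Theorem 10.** *Reachability in binary TRVASS and in binary RRVASS is PSPACE-complete.*

*Proof.* Hardness holds already for 2-VASS [3]. By Observation 1 and Lemma 9, it remains to decide whether $q_0(0,0)\to^*f(0,0)$ in a lossy machine.

Let $U=Q$ and $u_0=f$. Put $(r,n)\Rightarrow(r',n')$ if $r(0,n)$ leads to $r'(0,n')$ by a free run or by a single $\mathsf{test}_x$.

This relation is $\mathrm{poly}(N)$-linear. Indeed, let $(r,n)\Rightarrow(r',n')$ with $n'\ge d$. In the case of a test, $(r,d)\Rightarrow(r',d)$. A free run can be extended to end in $r'(0,d)$. Delete the transitions $\mathsf{test}_x$ and add a fresh initial state as in Lemma 9. Theorem 5 then gives a free run to $r'(0,d)$ from some $r(0,n_1)$ with $n_1\le\mathrm{poly}(N)(d+1)$. By Lemma 4, all finite thresholds are at most $N^{O(|Q|)}$.

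Suppose that $q_0(0,0)\to^*f(0,0)$. Cutting the run before and after each $\mathsf{test}_x$ shows that $\theta_i(q_0)=0$ for some $i$. Whenever $\theta_{j+1}(r)$ is finite, $r(0,\theta_{j+1}(r))$ leads to some $r'(0,\theta_j(r'))$ by a free run, possibly preceded by one test. Chain these runs for $j=i-1,\dots,0$, and shorten each free run by Theorem 5.

The result is a run from $q_0(0,0)$ to $f(0,0)$ with counters at most $N^{O(|Q|)}$. It can be guessed in polynomial space, and NPSPACE equals PSPACE. ∎

## 6 The Unary Case

**Theorem 11.** *Reachability in unary TRVASS is in coNP.*

We first give the matching lower bound and the resulting classification. The lower bound combines the prime encoding of Stockmeyer and Meyer [15] with standard weak multiplication loops, as in [11].

**Proposition 12.** *Unary reachability is coNP-hard for machines with a reset on one counter and any one operation on the other.*

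*Proof.* Let the reset be on $y$. For $c,m\ge1$, the gadget $G(c,m)$ consists of a loop $(-1,1)$, the operation on $x$, a loop $(c,-m)$, and $\mathsf{reset}_y$, in this order. From counters $(x,0)$, it can only end in $(x',0)$ with $x'\le c\lfloor x/m\rfloor$, and equality is attainable.

We reduce from validity of 3-DNF formulas. Let $\varphi$ have $n$ variables, let $p_1,\dots,p_n$ be the first $n$ primes, and let $\Pi$ be their product. A number $x$ encodes the assignment in which variable $i$ is true exactly when $p_i$ divides $x$. Every assignment is encoded by some $x<\Pi$. The truth of a term depends only on $x$ modulo a product of at most three primes. We can thus list in polynomial time, in unary, pairs $(r,m)$ with $0\le r<m$ such that $x$ satisfies $\varphi$ if and only if $x\equiv r\pmod m$ for some listed pair.

The machine starts in $h(0,0)$. For each pair it has a branch that subtracts $r$ from $x$, executes $G(m,m)$, adds $r+1$ to $x$, and returns to $h$. From $h(x,0)$, the largest outcome of this branch is $x+1$ if $x\equiv r\pmod m$. Otherwise, every outcome is at most $x$.

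An exit from $h$ executes $G(1,p_1),\dots,G(1,p_n)$, subtracts $1$ from $x$, and enters a state $f$ with a loop $(-1,0)$. It can be completed from $h(x,0)$ exactly when $x\ge\Pi$.

If $\varphi$ is valid, every $h(x,0)$ is reachable, and so is $f(0,0)$. If some $x_0<\Pi$ falsifies $\varphi$, the value of $x$ at $h$ never exceeds $x_0$, and $f$ is unreachable. ∎

**Theorem 13.** *Let $O$ be any set of operations. Reachability for machines with operations in $O$ is:*

1. *NL-complete in unary and PSPACE-complete in binary, if all operations of $O$ are on the same counter, or all are transfers;*
2. *undecidable, if $O$ has a test on one counter and a test or transfer on the other;*
3. *coNP-complete in unary and PSPACE-complete in binary, in all other cases.*

*Proof.* Item 2 and the simulations below are standard (see [8, 9, 14]), and we recall them for completeness.

Two tests give a Minsky machine. With $\mathsf{test}_x$ and $\mathsf{move}_y$, a loop $(-c,d)$ followed by these two operations maps $(x,0)$ exactly to $(dx/c,0)$, and blocks unless $c$ divides $x$. This gives exact multiplication, division and residue tests. These simulate two tested counters $a,b$ stored as $x=2^a3^b$.

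Suppose that $O$ has no test. Either transfer can be simulated by $\mathsf{move}_x$, with a bit in the state recording whether the counters have exchanged names. The target then has two representations, and we ask whether one of them is reachable. Together with Observation 1, and up to symmetry, this reduces Item 1 to TVASS and Item 3 to TRVASS. Theorems 6, 10 and 11 give the upper bounds.

In Item 3, $O$ has a reset on one counter and an operation on the other, so Proposition 12 applies. The other lower bounds hold for 2-VASS. ∎

It remains to prove Theorem 11. By Lemma 9, we fix a unary lossy machine and ask whether $q_0(0,0)\to^*f(0,0)$. We use the following constants, all polynomial in $N$.

- $B=W+2W^3$ is the width of the *border*, the set of configurations with $\min(x,y)\le B$.
- $E=5BN$ bounds the total norm of the updates in five paths of length at most $B$.
- $P=E^2$ bounds the periods.
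- $K=B+5E^2(W+1)$ bounds the values of $x$ that we track exactly.

**Intuition for the certificate.** Where $x$ is small, the configurations that reach the target are upward closed in $y$, so one threshold describes each vertical line. Where $y$ is small, a larger $x$ may hurt, since it must be brought back to zero. However, a run that starts there and lowers $x$ substantially has one or two cycles that can absorb any multiple of some small period. One threshold for each period and residue will therefore suffice.

**Legs.** A *leg* is a free path $\alpha\beta^i\gamma\delta^j\eta$, with $i,j\ge1$, such that:

- each of $\alpha,\beta,\gamma,\delta,\eta$ has length at most $B$;
- $\beta$ and $\delta$ are cycles, possibly empty;
- if both cycles have nonzero effect, then $\beta\gamma\delta$ contains no test.

The following normal form is related to the shapes obtained in [5] for schemes without tests.

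**Proposition 14.** *Every free run can be replaced by one with the same endpoints that consists of at most $W+1$ legs, with consecutive legs meeting on the border.*

*Proof.* Apply Theorem 2 with $y$ as the tested counter. Choose the lexicographically least positive $e$ such that $\pi(e)$ connects the endpoints. Let $R=2W^3$, so that low means at most $B$. Cut the run at each $z_j$, for $j\in[1..k]$, at which some counter is low.

Suppose that a piece has three cycles, with indices $i_1<i_2<i_3$, whose exponents exceed $2W^2$. Their effects are linearly dependent. By Cramer's rule, there is a nonzero integer vector $m$ supported on these indices with $\sum_im_iv_i=0$ and $\|m\|\le2W^2$. Choose its sign so that its first nonzero entry is positive. Replacing $e$ by $e-m$ changes $z_j$ only for $j\in[i_1..i_3)$, where no counter is low, and by at most $R$. By Proposition 3, this contradicts the choice of $e$.

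So each piece has at most two such cycles. We take them as $\beta$ and $\delta$, using empty cycles if there are fewer. The rest of the piece has length at most $2W^3$. If there are two, with indices $i_1<i_2$, then no counter is low at the joints in $[i_1..i_2)$. These joints therefore contain no test, and they include all transitions of $\beta\gamma\delta$. ∎

**Absorbing a period.** Let $(a,b)$ and $(a',b')$ be the effects of $\beta$ and $\delta$. The leg *absorbs* a number $p\ge1$ if one of the following holds.

- **(A1)** $a=-p$ and $b\ge0$, or $a'=-p$ and $b'\ge0$.
- **(A2)** $a\ge0$, $b>0>b'$, and $|b'|a+ba'=-p$.

In both cases $p\le P$. In (A2), the two cycles are combined so that their effects on $y$ cancel.

**Proposition 15.** *Consider a leg that leads from $q(x,y)$ to $q'(x',y')$.*

1. *If it absorbs $p$, then $q(x+\ell p,y)\to^*q'(x',y')$ for every $\ell\in\mathbb N$.*
2. *If $y\le B$ and it absorbs no number, then $x\le x'+5E^2$.*

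*Proof.* (1) A free path stays valid when $x$ is raised. In case (A1), insert $\ell$ extra copies of the relevant cycle before its first copy. Follow each by enough loops $(0,-1)$ to restore $y$. Each extra copy starts with the same $y$ as the first original copy did, and with a larger $x$. Together they remove the surplus $\ell p$.

In case (A2), add $\ell|b'|$ copies of $\beta$ and $\ell b$ copies of $\delta$. Recall that $\beta\gamma\delta$ has no test. The extra copies of $\beta$ are valid because its effect is nonnegative. After them, the surplus over the original run is

$$(\ell p+\ell|b'|a,\ \ell|b'|b)=\ell b\,(-a',-b')\ge0 .$$

So $\gamma$ and the first $\ell b$ copies of $\delta$ are valid, and they remove the surplus exactly. From there on, the run is the original one.

(2) It suffices to show that $ia+ja'\ge-4E^2$. Since $y\le B$ and the second counter stays nonnegative, we have $ib\ge-2E$ and $ib+jb'\ge-2E$. As (A1) fails, $a<0$ implies $b<0$, and hence $i\le2E$. Thus $ia\ge-2E^2$ always, and we are done if $a'\ge0$.

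So let $a'<0$, which implies $b'<0$. If $b\le0$, then $j\le2E$, and so $ja'\ge-2E^2$. If $b>0$, then $a\ge0$, and the failure of (A2) gives $ba'\ge ab'$. Hence

$$b(ia+ja')\ge a(ib+jb')\ge-2E^2,$$

and $ia+ja'\ge-2E^2$. ∎

**Rays.** A *ray* is a map $u$ from $\mathbb N$ to configurations, of one of two kinds:

- *vertical*, given by $q$ and $x\le K$, with $u(n)=q(x,n)$;
- *horizontal of period $p\in[1..P]$*, given by $q$, $r\in[0..p)$ and $y\le B$, with $u(n)=q(r+pn,y)$.

Let $U$ be the set of rays, so $|U|\le\mathrm{poly}(N)$. Let $u_s$ and $u_0$ be the vertical rays through $q_0(0,0)$ and $f(0,0)$. Put $(u,n)\Rightarrow(u',n')$ in each of the following cases.

- **(R1)** $u$ is vertical, and a leg or a single $\mathsf{test}_x$ leads from $u(n)$ to $u'(n')$.
- **(R2)** $u$ and $u'$ are horizontal of the same period, and a leg leads from $u(n)$ to $u'(n')$.
- **(R3)** $u$ is horizontal of period $p$, and a leg that absorbs $p$ leads from $u(n)$ to $u'(n')$.

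Let $\theta_i$ be the thresholds of this relation.

**Lemma 16.** *We have $q_0(0,0)\to^*f(0,0)$ if and only if $\theta_i(u_s)=0$ for some $i$.*

*Proof.* For the "if" direction, we show by induction on $i$ that $u(n)\to^*f(0,0)$ for all $n\ge\theta_i(u)$. For $i=0$, this holds by lossiness. Suppose that $(u,n)\Rightarrow(u',n')$ with $n'\ge\theta_i(u')$, and let $\ell\in\mathbb N$.

- Under (R1), $u(n+\ell)\to^*u(n)\to^*u'(n')$.
- Under (R2), the same leg leads from $u(n+\ell)$ to $u'(n'+\ell)$.
- Under (R3), $u(n+\ell)\to^*u'(n')$ by Proposition 15(1).

In each case, the induction hypothesis gives $u(n+\ell)\to^*f(0,0)$.

For the converse, cut a run from $q_0(0,0)$ to $f(0,0)$ before and after each $\mathsf{test}_x$. Each free part starts and ends with $x=0$. By Proposition 14, we may assume that it consists of legs with endpoints $c_0,\dots,c_l$ on the border, where $l\le W+1$. For $h=l,\dots,0$, assign to $c_h$ a ray through it, by the first applicable rule.

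1. If $x\le B$ in $c_h$, take the vertical ray. This covers $c_0$ and $c_l$. In the remaining cases, $y\le B$ in $c_h$.
2. If $c_{h+1}$ has a horizontal ray, take the horizontal ray of the same period.
3. If the leg from $c_h$ to $c_{h+1}$ absorbs some $p$, take the horizontal ray of period $p$.
4. Otherwise, take the vertical ray.

By Proposition 15(2) and induction, whenever $c_h$ is assigned a vertical ray, it has $x\le B+5E^2(l-h)\le K$. So these rays exist. Each leg and each $\mathsf{test}_x$ is now a step of $\Rightarrow$, and together they lead from $(u_s,0)$ to $(u_0,0)$. Hence $\theta_i(u_s)=0$ for some $i$. ∎

### 6.1 Proof of Theorem 11

We first describe $\Rightarrow$ by small linear systems. Consider a free path of length at most $B$ that is valid from some configuration. The counter vectors from which it is valid form a set $\{x\ge g,\ y\ge g'\}$ if it has no test, and a set $\{x\ge g,\ y=g'\}$ otherwise, where $0\le g,g'\le BN$.

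The *profile* of the path consists of this set, its effect, and its first and last states. There are polynomially many profiles. The profile of a path extended by one transition is determined by the old profile and that transition. We can therefore compute the profiles of all these paths in polynomial time, by induction on their length.

The profiles of $\alpha,\beta,\gamma,\delta,\eta$ determine whether they form a leg, and which numbers it absorbs. The leg $\alpha\beta^i\gamma\delta^j\eta$ leads from $u(n)$ to $u'(n')$ exactly when the states and the total effect match, and the validity conditions hold at the start of $\alpha$, $\gamma$, $\eta$, and of the first and last copies of $\beta$ and $\delta$. These are constantly many linear constraints on $n,n',i,j$, with coefficients and constants at most $\mathrm{poly}(N)$ in absolute value. A single test is described in the same way. Thus, for each $u,u'$, the relation $\Rightarrow$ is a union of projections of polynomially many such systems, computable in polynomial time.

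Add the constraint $n'\ge d$ to one of these systems. Every subdeterminant of the augmented matrix has order at most five, and $d$ occurs in only one column. So each has absolute value at most $\mathrm{poly}(N)(d+1)$. By [10], $\Rightarrow$ is $\mathrm{poly}(N)$-linear. By Lemma 4, all finite thresholds have polynomially many bits.

Call $\theta:U\to\mathbb N\cup\{\infty\}$ a *certificate* if

1. $\theta(u_0)=0$ and $\theta(u_s)>0$, and
2. there is no step $(u,n)\Rightarrow(u',n')$ with $n<\theta(u)$ and $n'\ge\theta(u')$.

A certificate satisfies $\theta\le\theta_i$ for all $i$, by induction. By Lemma 16, it shows that the target is unreachable. Conversely, the nonincreasing sequence $\theta_0,\theta_1,\dots$ stabilizes. If the target is unreachable, its limit is a certificate with polynomially many bits.

Checking a certificate amounts to polynomially many integer programs in four variables, which takes polynomial time [12]. Hence non-reachability is in NP. ∎

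## A Appendix: Proofs for Section 3

*Proof of Proposition 3.* Follow $\pi(e')$ from $s'$ over the integers. At a fixed position of $\beta_i$, the counter vector is an affine function of the number of copies already taken. A nonnegativity condition or zero test that holds in the first and last copies therefore holds in all of them. So it suffices to check the joints.

Along joint $j$, the new vectors are the old ones shifted by $z'_j-z_j$. A counter that is not low at $j$ exceeds $R$ throughout this joint in the old run. It is thus not tested there, and it stays positive after the shift. A low counter is unchanged if it is the tested one, and is not decreased otherwise. ∎

*Proof of Lemma 4.* Let $H_i$ be one plus the largest finite value of $\theta_i$, so $H_0=1$. Thresholds never increase. Hence $H_{i+1}>H_i$ is possible only if some $u$ has $\theta_i(u)=\infty$ and $\theta_{i+1}(u)<\infty$. For each such $u$, linearity with $d=\theta_i(u')$, for a suitable $u'$, gives $\theta_{i+1}(u)\le CH_i$. Thus $H_{i+1}\le2CH_i$. A threshold becomes finite in fewer than $|U|$ rounds, so $H_i\le(2C)^{|U|}$ for all $i$. ∎
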